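\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[headings]{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CT}{\mathcal T}
\newcommand{\CP}{\mathcal P}
\newcommand{\CS}{\mathcal S}
\newcommand{\CX}{\mathcal X}
\newcommand{\XEP}{\mathcal X_M^{\mathrm{EP}}}
\newcommand{\ID}{I_{\Delta}}
\newcommand{\bd}{\partial}

\begin{document}

\title[Ideal polyhedra and the 3D index]{Ideal polyhedra and the index of a
cusped hyperbolic 3-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garoufalidis, Hodgson, Rubinstein and Segerman proved that the 3D index takes
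a single value on a canonical set of ideal triangulations of a cusped
hyperbolic 3-manifold, and so defines a topological invariant. We give a short
proof, based on two observations: (a) convergence follows from an inequality
for one flat tetrahedron, without normal surfaces, and (b) the comparison of
regular triangulations reduces to polyhedra with five vertices, because the
non-affine height functions on a larger polyhedron form a connected set.
We also give a brief proof that index structures characterise 1-efficiency.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The 3D index}

The purpose of this paper is to give an elementary construction of the 3D index
of a cusped hyperbolic 3-manifold $M$. Dimofte, Gaiotto and Gukov \cite{DGG}
attach to an ideal triangulation $\CT$ of $M$ and a peripheral multi-curve
$\varpi$ an infinite sum $I_\CT(\varpi)$ of Laurent series in $q^{1/2}$. The sum
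diverges for some $\CT$, so one cannot obtain an invariant of $M$ by following
an arbitrary sequence of 2--3 moves.

Garoufalidis, Hodgson, Rubinstein and Segerman overcame this by working with a
canonical set $\XEP$ of triangulations. Its members consist of regular
triangulations of the Epstein--Penner cells, separated by arbitrary stacks of
flat tetrahedra; see Definition \ref{def.X}. Their main result
\cite[Thm.1.8]{GHRS} is the following.

\begin{thm}\label{thm.main}
Let $M$ be an oriented finite volume hyperbolic 3-manifold with at least one
cusp. For every $\CT\in\XEP$ and every $\varpi$, the sum $I_\CT(\varpi)$
converges. Its value depends only on $M$ and the homology class of $\varpi$.
Thus
\[
I_M:=I_\CT\colon H_1(\bd M;\Z)\longrightarrow\Z((q^{1/2}))
\]
is a topological invariant of $M$.
\end{thm}

\subsection{Ideal polyhedra and topological invariance}

There are two things to prove: convergence, and independence of $\CT$.

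In \cite{GHRS}, convergence is the outcome of three theorems. A semi-angle
structure gives 1-efficiency, by sweepouts and almost normal surfaces as in
\cite{KR}; 1-efficiency gives an index structure, by the duality theory of
\cite{LT}; and an index structure gives convergence, by \cite{Gar}. A more
direct treatment of the last two steps appears in \cite{GHHR}. We replace all
three by Lemma \ref{lem.bound}. The degree of a flat tetrahedron controls one of
its two variables, and the other is determined by the tetrahedra beneath it.

For independence, \cite{GHRS} uses the theorem of Gelfand, Kapranov and
Zelevinsky that regular triangulations are connected by flips \cite{GKZ}, a
classification of those flips, and the 2-skeleton of the associahedron. We need
none of these. Flat tetrahedra are handled by coning to a vertex
(Lemma \ref{lem.layer}), and regular triangulations by induction on the number
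of vertices (Proposition \ref{prop.regular}). Moreover, all our moves take place
inside a single polyhedron, where $\varpi$ can be absorbed into the edge
weights. So we never follow a peripheral curve, or a basis for the lattice of
summation, through a move.

We quote only the Epstein--Penner decomposition, Mostow--Prasad rigidity, and
the four identities \eqref{eq.sym}--\eqref{eq.pent} for the index of one
tetrahedron. All of these are also inputs to \cite{GHRS}.

\begin{rmk}
Garoufalidis and Kashaev \cite{GK} use the meromorphic continuation of a state
integral to show that triangulations with strict angle structures have equal
indices. By a recent preprint of Ge \cite{Ge}, every cusped hyperbolic
3-manifold has such a triangulation. This is another route to an invariant, but
it does not give Theorem \ref{thm.main}: a member of $\XEP$ can have an edge of
degree two, and then it has no strict angle structure.
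\end{rmk}

\begin{rmk}
Several of our tools are borrowed. Tetrahedral weights shifted by angles occur
in \cite{AK,GK}, and convergence for strict angle structures is in \cite{Gar}.
A relative index with a gluing formula is developed in \cite{CHR}. Lemma
\ref{lem.layer} is a geometric form of Mac Lane's proof of his coherence theorem
\cite{Mac}. The behaviour of regular subdivisions under perturbation underlies
the secondary fan \cite{GKZ,DLRS}, and Ge's argument also passes through coarse
regular subdivisions.
\end{rmk}

\subsection{Normal surfaces}

Theorem \ref{thm.main} no longer depends on 1-efficiency. However, the same
notation gives a quick proof of the next result, which combines
\cite[Thm.1.2]{GHRS} with the convergence criterion of \cite{Gar}.

\begin{thm}\label{thm.eff}
For an ideal triangulation $\CT$ of an oriented 3-manifold with torus cusps, the
following are equivalent:
\begin{enumerate}
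\item[(a)] $\CT$ admits an index structure;
\item[(b)] $I_\CT(\varpi)$ converges for every $\varpi$;
\item[(c)] $\CT$ is 1-efficient.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor.moves}
The members of $\XEP$ are 1-efficient, and any two are joined by 2--3 and 0--2
moves and their inverses through 1-efficient triangulations.
\end{cor}

\begin{rmk}
We bypass, and do not reprove, the statement that every semi-angle structure on
an atoroidal manifold implies 1-efficiency \cite[Thm.1.5]{GHRS}. Like
\cite{GHRS}, we do not compare the indices of two arbitrary 1-efficient
triangulations.
\end{rmk}

\subsection{Plan of the paper}

Sections \ref{sec.defs} and \ref{sec.review} set up the triangulations and the
index. Section \ref{sec.poly} proves convergence and expresses the index in
terms of the individual polyhedra. Section \ref{sec.connect} compares the
triangulations of one polyhedron, and ends with the proof of Theorem
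\ref{thm.main}. Theorem \ref{thm.eff} and Corollary \ref{cor.moves} are proved
in Section \ref{sec.eff}.

\section{Definitions}\label{sec.defs}

Throughout, $M$ is the interior of a compact connected oriented 3-manifold whose
boundary $\bd M$ is a non-empty union of tori.

\begin{defn}
An \emph{ideal triangulation} $\CT$ of $M$ is a gluing of finitely many
tetrahedra along their faces which yields $M$ once the vertices are deleted.
The vertex links form a triangulation $\CT_\bd$ of $\bd M$. A \emph{2--3 move}
replaces two tetrahedra with a common face by three tetrahedra around a new
edge. A \emph{0--2 move} cuts open two triangles with a common edge, and inserts
two tetrahedra around a new edge of degree two.
\end{defn}

\begin{defn}
We measure angles in units of $\pi$. The \emph{angles} of a tetrahedron $\Delta$
are a triple $\alpha_\Delta=(\alpha,\beta,\gamma)\in\R^3$ with sum $1$, indexed
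by the pairs of opposite edges. We write $\theta_e$ for the total angle at an
edge $e$. A \emph{generalised angle structure} on $\CT$ is a choice of angles
with $\theta_e=2$ for all $e$.
\end{defn}

A \emph{polyhedron} will be a finite-sided convex ideal polyhedron
$P\subset\mathbb H^3$ of positive volume. In the Klein model it is a Euclidean
polytope inscribed in a sphere. Subdivisions and triangulations of $P$ use only
the vertices of $P$, and a triangulation of $\bd P$ is a triangulation of each
face by diagonals.

\begin{defn}\label{def.regular}
A \emph{height function} is a real function $\omega$ on the vertices of $P$. For
each set $A$ of four non-coplanar vertices, let $\ell_A$ be the affine function
equal to $\omega$ on $A$. Whenever $\omega\ge\ell_A$ at all vertices, the
vertices with $\omega=\ell_A$ span a \emph{cell}. The cells are the projections
of the lower facets of the convex hull of the graph of $\omega$, and form a
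face-to-face subdivision $\CS(\omega)$ of $P$. A triangulation is
\emph{regular} if it equals some $\CS(\omega)$.
\end{defn}

A projective change of coordinates only rescales the heights, so regularity is
preserved by isometries of $\mathbb H^3$.

\begin{defn}
A \emph{flip} of a triangulated polygon exchanges the diagonal of a
quadrilateral formed by two adjacent triangles. We identify it with a
\emph{flat tetrahedron}, having the two old triangles below and the two new ones
above. Its angles are $1$ at the two diagonals and $0$ at the other edges. A
\emph{layering} $L$ from $s$ to $s'$ is the stack of flat tetrahedra given by a
sequence of flips, possibly empty, from the triangulation $s$ to $s'$. We write
$LL'$ for $L$ followed by $L'$, and $\bar L$ for the reverse of $L$. A layering
on $\bd P$ consists of a layering on each face.
\end{defn}

\begin{defn}\label{def.X}
Let $M$ be hyperbolic, and let $\CP$ be a decomposition of $M$ into finitely
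many polyhedra with faces paired by isometries. A member of $\CX(\CP)$ is
obtained by choosing a regular triangulation of each polyhedron, and inserting
between each two paired faces any layering from the triangulation of one to that
of the other. We put $\XEP=\CX(\CP)$, where $\CP$ is the Epstein--Penner
decomposition \cite{EP} for cusp neighbourhoods of equal volume.
\end{defn}

\section{The index of an ideal triangulation}\label{sec.review}

\subsection{The tetrahedron index}

Put $t=-q^{1/2}$. We use formal series in $t$ with integer coefficients and real
exponents, having finitely many terms below any given exponent. The degree
$\deg$ is the least exponent of $t$. A sum \emph{converges} if, for every $D$,
only finitely many of its terms have degree at most $D$. A convergent sum may be
reordered and regrouped at will.

With $(q)_n=\prod_{i=1}^n(1-q^i)$, the tetrahedron index is
\begin{equation}\label{eq.ID}
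\ID(m,e)=\sum_{n\ge\max(0,-e)}(-1)^n
\frac{q^{\frac12n(n+1)-(n+\frac12e)m}}{(q)_n(q)_{n+e}},\qquad m,e\in\Z .
\end{equation}
It satisfies the duality, triality, quadratic and pentagon identities
(\cite{DGG,Gar}; see also \cite[Sec.2]{GHHR}):
\begin{gather}
\ID(m,e)=\ID(-e,-m),\qquad \ID(m,e)=t^{-e}\ID(e,-e-m),\label{eq.sym}\\
\sum_{e\in\Z}q^e\ID(m,e)\ID(m,e+c)=\delta_{c,0},\label{eq.quad}\\
\begin{split}
&\ID(m_1-e_2,e_1)\ID(m_2-e_1,e_2)\\
&\qquad=\sum_{e_3\in\Z}q^{e_3}\ID(m_1,e_1+e_3)\ID(m_2,e_2+e_3)\ID(m_1+m_2,e_3).
\end{split}\label{eq.pent}
\end{gather}
Following \cite{GHRS}, put $J(a,b,c)=t^{-c}\ID(c-a,b-c)$. This is symmetric in
$a,b,c$ by \eqref{eq.sym}, and $J(a+n,b+n,c+n)=t^{-n}J(a,b,c)$. Identity
\eqref{eq.quad} becomes
\begin{equation}\label{eq.Jquad}
\sum_{n\in\Z}t^{2n}J(n+x,b,c)\,J(n+y,b,c)=t^{-2x}\delta_{x,y}.
\end{equation}

\begin{lemma}\label{lem.pent}
Given integers $k_{uv}=k_{vu}$ for distinct $u,v\in\{0,\dots,4\}$, write
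$[uvwx]=J(k_{uv}+k_{wx},\,k_{uw}+k_{vx},\,k_{ux}+k_{vw})$. Then
\[
[0123]\,[1234]=\sum_{k_{04}\in\Z}t^{2k_{04}}\,[0124]\,[0134]\,[0234].
\]
\end{lemma}

\begin{proof}
For $\{i,j,l\}=\{1,2,3\}$ put $a_i=k_{0i}+k_{jl}$ and $b_i=k_{4i}+k_{jl}$, and
let $n=k_{04}+k_{12}+k_{13}+k_{23}$. Then
$[0ij4]=t^{k_{il}+k_{jl}}J(n,a_i+b_j,a_j+b_i)$, so the claim is
\[
J(a_1,a_2,a_3)\,J(b_1,b_2,b_3)=\sum_{n\in\Z}t^{2n}\prod_{i<j}J(n,a_i+b_j,a_j+b_i).
\]
Adding $1$ to every $a_i$, or to every $b_i$, multiplies both sides by $t^{-1}$.
So we may take $a_3=b_3=0$. The claim is then \eqref{eq.pent} with
$m_1=b_1-a_1$, $m_2=a_2-b_2$, $e_1=a_2$, $e_2=b_1$ and $e_3=n-a_2-b_1$.
\end{proof}

For a tetrahedron $\Delta$ with angles $(\alpha,\beta,\gamma)$, and
$x=(a,b,c)\in\Z^3$, define
\[
W_\Delta(x)=t^{\alpha a+\beta b+\gamma c}J(a,b,c),\qquad
\|x\|=\max(a,b,c)-\min(a,b,c).
\]
Both depend only on $x$ modulo $\Z(1,1,1)$. For $a,b\ge0$, the term $n=0$ of
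\eqref{eq.ID} shows that $J(a,b,0)=\ID(-a,b)$ has degree $ab$. Hence
\begin{equation}\label{eq.deg}
\deg W_\Delta(x)=ab+bc+ca+\alpha a+\beta b+\gamma c
\qquad\text{if }\min(a,b,c)=0 .
\end{equation}

\subsection{Edge weights}

Consider an ideal triangulation or a triangulated ball, with edge set $E$. A
\emph{weighting} is a vector $k\in\Z^E$. Let $k_\Delta\in\Z^3$ list the sums of
the weights on the three pairs of opposite edges of $\Delta$. For any choice of
angles,
\begin{equation}\label{eq.angles}
\sum_\Delta\alpha_\Delta\cdot k_\Delta=\sum_e\theta_ek_e .
\end{equation}
Let $K$ be the group of weightings with $\|k_\Delta\|=0$ for all $\Delta$. Then
$\Z^E/K$ embeds in $\prod_\Delta\Z^3/\Z(1,1,1)$. So \emph{a bound on all the
$\|k_\Delta\|$ leaves finitely many $k$ modulo $K$}.

\begin{lemma}\label{lem.K}
A weighting $k$ lies in $K$ if and only if there is a real function $f$ on the
vertices such that each edge with ends $u,v$ has weight $f(u)+f(v)$. In that
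case $f(u)=\frac12(k_{uv}+k_{uw}-k_{vw})$ for every triangle $uvw$.
\end{lemma}

\begin{proof}
The last formula assigns a number to each corner of each triangle. The condition
$\|k_\Delta\|=0$ says that the three corners at each vertex of $\Delta$ receive
the same number. Vertex links are connected, so for $k\in K$ this number depends
only on the vertex. The converse is immediate.
\end{proof}

\subsection{The index}

Let $\varpi$ be an oriented embedded multi-curve in $\bd M$, normal with respect
to $\CT_\bd$ and without contractible components. Its \emph{turning number} at a
corner of a triangle of $\CT_\bd$ counts the arcs cutting off that corner,
anticlockwise arcs positively and clockwise arcs negatively. Each of the four
triangles of $\CT_\bd$ in $\Delta$ has one corner at each pair of opposite edges
of $\Delta$. Let $\varpi_\Delta\in\Z^3$ be the sum of the four resulting triples
of turning numbers. The \emph{3D index} is
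\begin{equation}\label{eq.index}
I_\CT(\varpi)=\sum_{k\in\Z^E/K}t^{2\sum_ek_e}\prod_\Delta J(k_\Delta+\varpi_\Delta).
\end{equation}
The summand is well defined. Indeed, by Lemma \ref{lem.K}, adding an element of
$K$ multiplies it by $\prod_u t^{f(u)(2V_u-F_u)}$, where the link of $u$ has
$V_u$ vertices and $F_u$ triangles, and $F_u=2V_u$ for a torus. Formula
\eqref{eq.index} is the definition in \cite[Sec.4]{GHRS}, where the sum is
written using a particular set of representatives of $\Z^E/K$.

If $\CT$ has a generalised angle structure, put
$h(\varpi)=\sum_\Delta\alpha_\Delta\cdot\varpi_\Delta$. This is the signed sum of
the angles cut off by $\varpi$. By \eqref{eq.angles} we have, term by term,
\begin{equation}\label{eq.indexW}
I_\CT(\varpi)=t^{-h(\varpi)}\sum_{k\in\Z^E/K}\ \prod_\Delta
W_\Delta(k_\Delta+\varpi_\Delta).
\end{equation}

\section{The index of a polyhedron}\label{sec.poly}

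\subsection{Models and convergence}

\begin{defn}
The \emph{models} of polyhedra are generated by three rules.
\begin{enumerate}
\item[(M1)] An ideal tetrahedron of positive volume, with its dihedral angles,
is a model of itself.
\item[(M2)] Suppose that $P$ is subdivided face-to-face into polyhedra $P_i$,
with models $B_i$ whose boundaries agree on common faces. Gluing along these
faces gives a model $\bigcup B_i$ of $P$.
\item[(M3)] If $B$ is a model of $P$ and $\Delta$ is a flip of $\bd B$ within a
face of $P$, then attaching $\Delta$ to $B$ gives a model $B\Delta$ of $P$.
\end{enumerate}
\end{defn}

By induction, a model $B$ of $P$ is a triangulated ball, not necessarily
simplicial, and $\bd B$ is a triangulation of $\bd P$. The vertices of each
tetrahedron are four distinct vertices of $P$. An interior edge has
$\theta_e=2$. For a boundary edge, $\theta_e$ is the dihedral angle of $P$ along
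$e$, which is $1$ if $e$ is a diagonal of a face. All angles are non-negative,
so $\deg W_\Delta\ge0$ by \eqref{eq.deg}.

\begin{lemma}\label{lem.bound}
For each model $B$ there is a constant $C$ such that every weighting $k$ of $B$
satisfies
\[
\sum_\Delta\|k_\Delta\|\le C\sum_\Delta\deg W_\Delta(k_\Delta).
\]
\end{lemma}

\begin{proof}
For (M1), equation \eqref{eq.deg} gives
$\deg W_\Delta(x)\ge\min(\alpha,\beta,\gamma)\|x\|$. For (M2), add the
inequalities for the $B_i$.

For (M3), write $k_\Delta=(a,b,c)$ for the new tetrahedron, where $a$ belongs to
the two diagonals. We claim that
\[
|a-\min(b,c)|\le\deg W_\Delta(k_\Delta),\qquad
|b-c|\le\sum_{\Delta'\subset B}\|k_{\Delta'}\| .
\]
This suffices, since $\|k_\Delta\|\le|a-\min(b,c)|+|b-c|$.

For the first inequality we may assume that $\min(a,b,c)=0$. The degree is then
$ab+bc+ca+a$. Either $\min(b,c)=0$ and the left side is $a$, or $a=0$ and the
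left side is $\min(b,c)\le bc$.

For the second, consider the old diagonal $uv$, which is an interior edge of
$B\Delta$. Label each triangle $uvw$ around this edge by $k_{uw}-k_{vw}$. The
labels on two faces of a tetrahedron $\Delta'$ differ by the difference of two
entries of $k_{\Delta'}$. For $\Delta$ itself this difference is $\pm(b-c)$. The
inequality follows by going the other way around the edge, through $B$.
\end{proof}

For a weighting $k$ of the edges of $\bd B$, define
\[
Z_B(k)=\sum_{k'}\prod_\Delta W_\Delta(k'_\Delta)
=\sum_{k'}t^{\sum_e\theta_ek'_e}\prod_\Delta J(k'_\Delta),
\]
where $k'$ runs over the extensions of $k$ to $B$. Every vertex lies on a
boundary triangle, so by Lemma \ref{lem.K} distinct extensions are distinct
modulo $K$. Hence $Z_B(k)$ converges, by Lemma \ref{lem.bound}.

\subsection{Invariance under the 2--3 and 0--2 moves}

\begin{defn}
Two models of $P$ are \emph{equivalent}, written $B\sim B'$, if they are joined
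by 2--3 and 0--2 moves and their inverses, through models of $P$ with the same
boundary.
\end{defn}

The operations (M2) and (M3) take equivalent models to equivalent models.

\begin{lemma}\label{lem.moves}
If $B\sim B'$ then $Z_B=Z_{B'}$.
\end{lemma}

\begin{proof}
Let $B'$ be obtained from $B$ by one 2--3 or 0--2 move. Since $Z_{B'}$
converges, we may sum first over the weight $n$ of the new edge of degree three
or two. This edge is interior, so it carries the factor $t^{2n}$. For a 2--3
move, Lemma \ref{lem.pent} now gives $Z_B$.

A 0--2 move splits an edge $e$ into an interior edge $e'$ and an edge $e''$,
which is interior exactly when $e$ is. Let $x,y$ be the weights of $e',e''$. The
sum over $n$ is \eqref{eq.Jquad}. It forces $x=y$ and cancels the factor
$t^{2x}$ carried by $e'$. What remains is $Z_B$, with $e''$ in the role of $e$.
\end{proof}

\subsection{Gluing the polyhedra}

Let $\CP$ be as in Definition \ref{def.X}. Choose a model $B_P$ of each
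$P\in\CP$ so that the boundaries agree on paired faces. Gluing them gives an
ideal triangulation $\CT=\bigcup B_P$ of $M$, with $\theta_e=2$ at every edge.
The next lemma is standard when no tetrahedron is flat (see \cite{FG}), and the
usual argument extends.

\begin{lemma}\label{lem.hol}
For these angles, $h(\varpi)=0$.
\end{lemma}

\begin{proof}
Let $\eta$ be a component of $\varpi$. On the corresponding horospherical torus,
the triangles of $\CT_\bd$ appear as Euclidean triangles, some of them collapsed
to segments. Take a closed geodesic homotopic to $\eta$ and missing the
vertices. Following it through the triangles, including the collapsed ones,
gives a simple normal curve $\eta'$. The signed angle that it cuts off in a
triangle is the change, from entry to exit, in the angle it makes with the edge
being crossed. These changes telescope, so $h(\eta')=0$.

Suitable lifts of $\eta$ and $\eta'$ to the annular cover of the torus cobound
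an annulus $R$. The edges meet $R$ in $e_R$ segments and cut it into $f_R$
discs; let $v_R$ be the number of vertices of the triangulation in $R$. Each
disc meets the edges in $n=2$ or $n=3$ segments. Its contribution to $h(\bd R)$,
minus its angles at vertices of the triangulation, is $2-n$, because the angles
of a triangle sum to $1$. Summing gives $h(\bd R)-2v_R=2f_R-2e_R$. Thus
$h(\bd R)=2\chi(R)=0$, and $h(\eta)=h(\eta')=0$.
\end{proof}

\begin{prop}\label{prop.glue}
For $\CT=\bigcup B_P$, the sum $I_\CT(\varpi)$ converges. Its value depends only
on the homology class of $\varpi$ and the equivalence classes of the $B_P$.
\end{prop}

\begin{proof}
Counting signed crossings of $\varpi$ from left to right over oriented edges
gives a 1-cocycle $\phi$ on $\CT_\bd$, dual to $[\varpi]$. On each triangle,
$\phi$ is the coboundary of the three turning numbers, and so determines them up
to a common constant. By this rule, any integral cocycle $\phi$ defines elements
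$\phi_\Delta\in\Z^3/\Z(1,1,1)$. By \eqref{eq.indexW} and Lemma \ref{lem.hol},
\begin{equation}\label{eq.cocycle}
I_\CT(\varpi)=\sum_{k\in\Z^E/K}\ \prod_\Delta W_\Delta(k_\Delta+\phi_\Delta).
\end{equation}
Adding a coboundary $dg$ to $\phi$ has the same effect as adding to each $k_e$
the values of $g$ at the two ends of $e$. This only permutes the terms. So we
may use any integral cocycle dual to $[\varpi]$ in \eqref{eq.cocycle}.

The links of the vertices in the balls $B_P$ are discs. They are the 2-cells of
a cell structure on $\bd M$ which depends only on the $\bd B_P$. Choose a
cellular cocycle dual to $[\varpi]$. On the boundary of each disc, before
gluing, write it as $dg$ with $g$ integral, and extend $g$ by zero to the
interior vertices of the disc. The cochains $dg$ fit together to give a cocycle
$\phi$ on $\CT_\bd$. For $\Delta\subset B_P$ we have
$\phi_\Delta=(m_P)_\Delta$, where the weighting $m_P$ of $B_P$ adds the values
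of $g$ at the two ends of each edge. Note that $m_P$ vanishes on interior edges,
and was chosen without reference to the interiors of the models.

Apply Lemma \ref{lem.bound} to the weighting $k+m_P$ of each $B_P$. A bound on
the degree of a term of \eqref{eq.cocycle} then bounds every
$\|k_\Delta+\phi_\Delta\|$, and hence every $\|k_\Delta\|$. This proves
convergence.

Let $E_0\subset E$ be the set of edges coming from the $\bd B_P$, and let
$K_0\subset\Z^{E_0}$ consist of the weightings of the form $f(u)+f(v)$. For such
a weighting, the boundary triangles determine $f$, and show that $2f$ is
integral and of constant parity. By Lemma \ref{lem.K}, restriction
$K\to K_0$ is therefore a bijection. So we may sum \eqref{eq.cocycle} freely
over the interior edges of the models first, obtaining
\[
I_\CT(\varpi)=\sum_{k\in\Z^{E_0}/K_0}\ \prod_{P\in\CP}
Z_{B_P}\bigl((k+m_P)|_{\bd B_P}\bigr).
\]
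Lemma \ref{lem.moves} completes the proof.
\end{proof}

\section{Connecting the triangulations of a polyhedron}\label{sec.connect}

\subsection{Layerings}

\begin{lemma}\label{lem.layer}
Let $B$ be a model of $P$ and $S$ a triangulation of $\bd P$. There is a
layering $L$ from $\bd B$ to $S$, and the equivalence class of $BL$ does not
depend on its choice.
\end{lemma}

\begin{proof}
We may work on one face at a time. For layerings of that face, write $L\sim L'$
if they are joined by moves through layerings. A flip followed by its reverse is
removed by a 2--0 move, so $L\bar L$ is equivalent to the empty layering.

Fix a vertex $o$ of the face. A triangulation $s$ other than the fan at $o$
contains adjacent triangles $oxy$ and $xyz$. Flipping $xy$ removes $xyz$ and
creates only triangles containing $o$. Repeat this until the fan is reached, and
let $C_s$ be the reverse layering, from the fan to $s$. It is the cone from $o$
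over $s$, with one tetrahedron $oxyz$ for each triangle $xyz$ of $s$ not
containing $o$. In particular $\bar C_sC_{s'}$ is a layering from $s$ to any
given $s'$.

For a flip $\Delta$ from $s$ to $s'$, we claim that $C_s\Delta\sim C_{s'}$.
\begin{itemize}
\item If $o$ is an end of the old diagonal, then $C_s\Delta=C_{s'}$.
\item If $o$ is an end of the new diagonal, then
$C_s\Delta=C_{s'}\bar\Delta\Delta\sim C_{s'}$.
\item Otherwise $\Delta=wxyz$ misses $o$. In $C_s\Delta$ the old diagonal $wy$
is surrounded by $owxy$, $owyz$ and $wxyz$. A 3--2 move replaces them by $owxz$
and $oxyz$, giving $C_{s'}$.
\end{itemize}
Hence every layering $L$ from $s$ to $s'$ satisfies
$L\sim\bar C_sC_sL\sim\bar C_sC_{s'}$.
\end{proof}

\subsection{Regular triangulations}

Every triangulation of $P$ is a model, by (M1) and (M2). For two triangulations,
write $\tau\approx\tau'$ if $\tau L\sim\tau'$ for some layering $L$ from
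$\bd\tau$ to $\bd\tau'$. By Lemma \ref{lem.layer}, this then holds for every
such $L$. Reversing and composing layerings shows that $\approx$ is an
equivalence relation.

\begin{prop}\label{prop.regular}
Any two regular triangulations $\tau,\tau'$ of $P$ satisfy $\tau\approx\tau'$.
\end{prop}

\begin{proof}
We use induction on the number $n$ of vertices, the case $n=4$ being trivial. If
$n=5$, then $P$ is a bipyramid on a triangle or a pyramid on a quadrilateral,
and it has exactly two triangulations. For the bipyramid they differ by a 2--3
move. For the pyramid, attach a flat tetrahedron to the base of one of them; a
3--2 move then gives the other.

Let $n\ge6$. We make two observations about a height function $\omega\in\R^n$.

\smallskip
(i) \emph{If $\omega'$ is close to $\omega$ then $\CS(\omega')$ refines
$\CS(\omega)$, and $\CS(\omega')$ is a triangulation for generic $\omega'$.}
Indeed, the cells in Definition \ref{def.regular} are determined by the signs of
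the numbers $\omega(v)-\ell_A(v)$ for $v\notin A$. These are finitely many
non-trivial linear functions of $\omega$. A small perturbation preserves the
non-zero signs, and a generic one leaves no zeros.

\smallskip
(ii) \emph{If $\omega$ is not affine, and the regular triangulations
$\tau,\tau'$ both refine $\CS(\omega)$, then $\tau\approx\tau'$.}
Indeed, each cell $P_i$ of $\CS(\omega)$ has fewer than $n$ vertices. The
triangulations $\tau_i,\tau_i'$ induced on $P_i$ are regular, as one sees by
restricting the heights defining $\tau,\tau'$. For each two-dimensional face $F$
of $\CS(\omega)$, choose a layering $L_F$ from $\tau|_F$ to $\tau'|_F$. Let $L_i$
consist of the $L_F$ for the faces of $P_i$. By induction,
\[
\tau'=\bigcup\tau_i'\ \sim\ \bigcup\tau_iL_i .
\]
On the right, each interior face $F$ carries the stack $L_F\bar L_F$. Remove it
by 2--0 moves. Each move shortens both copies of $L_F$ by one flip, so we stay
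among models. What remains is $\tau$ with a layering on its boundary, as
required.

\smallskip
By (i) and (ii), each non-affine $\omega$ determines a single $\approx$-class,
that of the regular triangulations refining $\CS(\omega)$. By (i), this class is
a locally constant function of $\omega$. The affine height functions form a
subspace of $\R^n$ of codimension $n-4\ge2$, so their complement is connected.
Hence the class is constant. Every regular triangulation is $\CS(\omega)$ for a
non-affine $\omega$, and so belongs to this class.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Let $\CT,\CT'\in\CX(\CP)$, where $\CP$ is any decomposition as in Definition
\ref{def.X}. Assign each layering to one of its two sides. This writes
\[
\CT=\bigcup\tau_PL_P,\qquad \CT'=\bigcup\tau_P'L_P'
\]
as unions of models, with $\tau_P,\tau'_P$ regular. By Proposition
\ref{prop.glue}, both indices converge and depend on $\varpi$ only through its
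homology class.

For each pair of identified faces, choose a layering $N$ from the triangulation
along which the models of $\CT$ meet to the one along which those of $\CT'$
meet. Insert $N\bar N$ into $\CT$ at that face, and call the result $\CT''$.
Assigning all of $N\bar N$ to one side replaces each model of $\CT$ by an
equivalent one. So $I_{\CT''}=I_\CT$, by Proposition \ref{prop.glue}.

Now cut $\CT''$ between each $N$ and $\bar N$ instead. This gives
$\CT''=\bigcup\tau_PL_P''$, where $\tau_PL''_P$ has the same boundary as
$\tau'_PL'_P$. These two models are equivalent, by Proposition
\ref{prop.regular} and Lemma \ref{lem.layer}. So $I_{\CT''}=I_{\CT'}$, and the
index is constant on $\CX(\CP)$.

Finally, by Mostow--Prasad rigidity, a homeomorphism of cusped hyperbolic
3-manifolds is homotopic to an isometry. An isometry preserves the
Epstein--Penner decomposition for equal cusp volumes, and hence the set $\XEP$.
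Therefore $I_M$ is a topological invariant.
\end{proof}

\section{Index structures and 1-efficiency}\label{sec.eff}

In this section $M$ need not be hyperbolic. The interpretation of degrees as
Euler characteristics comes from \cite{FKB,GHHR}, and the use of Farkas' lemma
follows \cite{LT,GHRS}. Working with edge weights lets us dispense with a basis
for the normal surface solution space.

\begin{defn}
A \emph{quad-choice} selects a pair of opposite edges in each tetrahedron, or
equivalently the type of normal quadrilateral disjoint from that pair. An
\emph{index structure} consists of a generalised angle structure for each
quad-choice, whose angles at the selected pairs are positive. We call $\CT$
\emph{1-efficient} if every connected closed embedded normal surface with
$\chi\ge0$ is a vertex link, that is, has no quadrilaterals.
\end{defn}

Given a quad-choice, write $k_\Delta=(a_\Delta,b_\Delta,c_\Delta)$ with the
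selected pair first, and define a linear form on $\R^E$ by
\[
\lambda(k)=2\sum_ek_e-\sum_\Delta c_\Delta .
\]
It vanishes on constant weightings, since $\CT$ has as many edges as tetrahedra.
Let $F$ be a closed embedded normal surface made of $T_\Delta$ triangles and
$Q_\Delta$ quadrilaterals of the selected type in each $\Delta$, and let $w_e$
count its intersections with the edge $e$. Then
$w_\Delta=(T_\Delta,T_\Delta+2Q_\Delta,T_\Delta+2Q_\Delta)$, and counting cells
gives
\begin{equation}\label{eq.chi}
\chi(F)=\sum_ew_e-\tfrac12\sum_\Delta(3T_\Delta+4Q_\Delta)
+\sum_\Delta(T_\Delta+Q_\Delta)=\tfrac12\lambda(w).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm.eff}]
(a)$\Rightarrow$(b). Split the sum \eqref{eq.index} into finitely many parts,
according to the position of a largest entry of each
$x_\Delta=k_\Delta+\varpi_\Delta$. Rewrite each part as in \eqref{eq.indexW},
using angles which are positive at those positions. After shifting and
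reordering, $x_\Delta=(a,b,0)$ with $a\ge b\ge0$ and $\alpha>0$. By
\eqref{eq.deg},
\[
\deg W_\Delta(x_\Delta)=ab+\alpha a+\beta b\ \ge\ \alpha a+b^2+\beta b
\ \ge\ \alpha\|x_\Delta\|-\beta^2/4 .
\]
So a bound on the total degree bounds every $\|x_\Delta\|$, and each part
converges.

(b)$\Rightarrow$(c). Suppose that $F$ has a quadrilateral and $\chi(F)\ge0$.
Take a quad-choice including the quadrilaterals of $F$. Since $w\notin K$, the
weightings $-nw$ for $n\ge1$ are distinct modulo $K$. For $a\ge c$ we have
$\deg J(a,c,c)=-c$. So the corresponding terms of $I_\CT(\emptyset)$ have degree
$\lambda(-nw)=-2n\chi(F)\le0$, and the sum diverges.

(c)$\Rightarrow$(a). Fix a quad-choice. Let $\mathcal C\subset\R^E$ be the cone
defined by $a_\Delta\ge b_\Delta=c_\Delta$ for all $\Delta$. Take an integral
$k\in\mathcal C$, and put $w_e=2(n-k_e)$ for a large integer $n$. In each
$\Delta$ place $a_\Delta-c_\Delta$ quadrilaterals of the selected type.
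Subtracting their edge intersections from $w$ leaves a weighting of $\Delta$
with three equal pair sums, which has the form $f(u)+f(v)$ by Lemma
\ref{lem.K}. Here $f$ is integral, as each face has even total weight, and
positive, as $n$ is large. Add $f(u)$ triangles at each vertex $u$ of $\Delta$.

The normal arcs in a face are determined by $w$, so the discs fit together into
a closed embedded normal surface $F$. By \eqref{eq.chi}, $\lambda(k)=-\chi(F)$.
Applying (c) to the components of $F$ gives $\lambda(k)\ge0$, with strict
inequality if some $a_\Delta>c_\Delta$. The cone $\mathcal C$ is generated by
finitely many integral vectors, so there is $\varepsilon>0$ with
\[
\lambda-\varepsilon\sum_\Delta(a_\Delta-c_\Delta)\ge0\quad\text{on }\mathcal C .
\]
Farkas' lemma states that a linear form which is non-negative on a cone
$\{l_1\ge0,\dots,l_m\ge0\}$ is a non-negative combination of the linear forms
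$l_i$. Hence there are $\mu_\Delta\ge\varepsilon$ and $\nu_\Delta\in\R$ with
\[
\lambda=\sum_\Delta\bigl(\mu_\Delta(a_\Delta-c_\Delta)
+\nu_\Delta(b_\Delta-c_\Delta)\bigr).
\]
For the angles $\alpha_\Delta=(\mu_\Delta,\nu_\Delta,1-\mu_\Delta-\nu_\Delta)$,
this says that $\sum_\Delta\alpha_\Delta\cdot k_\Delta=2\sum_ek_e$ for all $k$.
By \eqref{eq.angles} they form a generalised angle structure, and it is positive
at the selected pairs.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.moves}]
The proof of Theorem \ref{thm.main} joins any two members of $\XEP$ by moves
through unions of models. Each such union has a convergent index by Proposition
\ref{prop.glue}, and so is 1-efficient by Theorem \ref{thm.eff}.
\end{proof}

\end{document}
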